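\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Exact multiplicity for concave-convex problems]{Exact multiplicity for concave-convex and singular $p$-Laplace problems in a ball, and the limit $p\to1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive solutions of
\[
-\Delta_p u=\lambda u^a+u^q\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B$ is a ball of $\R^N$, $N\ge2$, $1<p<\infty$ and $-\infty<a<p-1<q$. If $q$ is subcritical or critical, there is $\lambda^*>0$ such that the problem has exactly two solutions for $0<\lambda<\lambda^*$, exactly one for $\lambda=\lambda^*$ and none for $\lambda>\lambda^*$. This fails for every supercritical $q$. The count also holds for a class of concave terms with arbitrarily strong singularities. For the $1$-Laplacian we compute the threshold in any Lipschitz domain and show that below it there are uncountably many solutions. In a ball, up to the critical exponent, exactly two of them are limits of solutions of the $p$-Laplace problems.
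\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model concave-convex problem is
\begin{equation}\label{model}
\begin{cases}
-\Delta_p u=\lambda u^a+u^q,\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ ($N\ge2$) is a bounded domain, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $\lambda>0$ and $a<p-1<q$. If $a<0$ the equation is singular, and this is always the case when $p=1$.

Lower bounds on the number of solutions are well understood. Existence for small $\lambda$ was obtained by sub- and supersolutions in \cite{BEP}. For $p=2$, $0<a<1$ and $q$ at most critical, Ambrosetti, Brezis and Cerami \cite{ABC} found a threshold $\lambda^*$ with at least two solutions below it, at least one at it and none above it. Multiplicity results for $p\ne2$ are in \cite{GMP}, and for singular terms in \cite{GST}.

The next question is whether these are all the solutions. The answer depends on the domain, and the basic case is the ball. There, for the Laplacian with $N\ge3$ and $0<a<1$, partial answers were given in \cite{APY,OS}, and Tang \cite{Ta} proved that ``at least'' can be replaced by ``exactly''. For $p\neq2$ the one-dimensional problem can be treated by quadrature \cite{ABBD,SU}, and there are partial results in balls obtained by shooting \cite{PS,GS}. As far as we know, for $N\ge2$ the exact count for all $\lambda$ has remained open when $p\ne2$, and for singular terms even when $p=2$.

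\medskip
Our main result, Theorem \ref{main}, gives this count for every $p>1$, every $N\ge2$, every $a<p-1$ and every $q$ up to and including the critical exponent. The power $u^a$ may be replaced by more general terms, such as sums of sublinear powers or $e^{1/u}$. No symmetry is assumed on the solutions, and they need not have finite energy. Proposition \ref{super} shows that the range of $q$ is optimal.

The proof shows that the first zero $R(\alpha)$ of the radial solution with $u(0)=\alpha$ has a single critical point. Let $\omega=\partial_\alpha\log u$. We first prove that once $\omega$ has vanished it decreases up to the boundary. The tools are classical: the comparison function $ru'+\theta u$ (see \cite{Kw}) and Poho\v zaev identities, used as in \cite{AY,ET,Ta}. The new observation is that, for the right $\theta$, the concave term enters the Wronskian identity and the Poho\v zaev identity through two integrals which can be compared pointwise, whatever that term is. We then show that $R''<0$ at each critical point, by one convexity argument for $p\ge2$ and another for $p<2$. Since $u'$ may blow up on the boundary, we cannot use boundary values of the linearized solutions. We read the signs of the derivatives of $R$ from their growth instead.

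\medskip
Our starting point was the case $p=1$. There, two solutions for small $\lambda$ were found in \cite{OPS} under restrictions on the exponents. Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} developed a Sattinger method for the $1$-Laplacian and deduced, for general data, existence for small $\lambda$ and non-existence for large $\lambda$. For the model problem we close the gap between these two ranges, and we show that below the threshold there are uncountably many solutions. Theorem \ref{main} then tells us which of them, in a ball, are limits of solutions of \eqref{model}. Related results for increasing nonlinearities of Gelfand type, including a threshold given by the Cheeger constant and a continuum of radial solutions, are due to Molino and Segura de Le\'on \cite{MS}.

\medskip
Section \ref{prel} sets up the radial problem and its linearization. Section \ref{exact} contains the exact multiplicity theorem, and Section \ref{one} deals with the $1$-Laplacian. Radial symmetry and the regularity of $R$ are proved in Appendices \ref{appA} and \ref{appB}.

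\section{Preliminaries}\label{prel}

We denote by $B$ the unit ball of $\R^N$, $N\ge2$, and we set $p'=p/(p-1)$. The letters $c,C$ stand for positive constants which may vary from one formula to the next.

\subsection{Assumptions and notion of solution}
Let $p>1$, $q>p-1$ and $\lambda>0$. We consider
\begin{equation}\label{P}
\begin{cases}
-\Delta_p u=F(u):=\lambda h(u)+u^q&\text{in }B,\\
u=0&\text{on }\partial B.
\end{cases}
\end{equation}
Here $h\in C^2(0,\infty)$ is positive, and we assume throughout that
\begin{equation}\label{H}
\delta(s):=p-1-\frac{sh'(s)}{h(s)}\quad\text{is non-negative, non-increasing and not identically zero.}
\end{equation}
For $h(s)=s^a$ this just means $a<p-1$. We put
\[
\sigma=q+1-p>0,\qquad b(\tau)=e^{-(p-1)\tau}F(e^\tau)=\lambda e^{-(p-1)\tau}h(e^\tau)+e^{\sigma\tau}.
\]
Both summands of $b$ are log-convex. Hence $b$ is log-convex and $b''>0$. Also, there is $\delta_0\in(0,p-1)$ such that
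\begin{equation}\label{near0}
\delta(s)\ge\delta_0\quad\text{and}\quad h(s)\ge cs^{p-1-\delta_0}\qquad\text{for small }s,
\end{equation}
while $h(s)\le Cs^{p-1}$ for $s\ge1$.

\begin{defin}
A solution to \eqref{P} is a function $u\in C(\overline B)\cap W^{1,p}_{\rm loc}(B)$ which is positive in $B$, vanishes on $\partial B$ and satisfies the equation in $\mathcal D'(B)$.
\end{defin}

Solutions belong to $C^1(B)$ by \cite{To}. The following fact is proved in Appendix \ref{appA}.

\begin{proposition}\label{sym}
Every solution to \eqref{P} is radial.
\end{proposition}

\subsection{The radial Cauchy problem}
For $\alpha>0$ let $u(r)=u(r;\alpha,\lambda)$ solve
\begin{equation}\label{ivp}
m(r):=-r^{N-1}|u'|^{p-2}u'=\int_0^r s^{N-1}F(u(s))\,ds,\qquad u(0)=\alpha,
\end{equation}
and let $[0,R)$, $R=R(\alpha,\lambda)$, be the maximal interval on which it is positive. Problem \eqref{ivp} is equivalent to
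\[
u(r)=\alpha-\int_0^r s^{\frac1{p-1}}\Big(\int_0^1 t^{N-1}F(u(ts))\,dt\Big)^{\frac1{p-1}}ds .
\]
For small $r_0$ the right-hand side is a contraction near the constant $\alpha$ in $C[0,r_0]$. So $u$ exists and is unique, and $u$ and $r^{-1/(p-1)}u'$ are $C^2$ functions of $(\alpha,\lambda)$ with values in $C[0,r_0]$. For $r>0$ we have $u'<0$, and $(u,m)$ solves a regular first order system. If $R<\infty$, then $u(R^-)=0$.

Let $\underline F(s)=\inf_{t\ge s}F(t)$. By \eqref{ivp}, $|u'|^{p-1}\ge r\underline F(u)/N$, and therefore
\begin{equation}\label{Rup}
R^{p'}\le p'N^{\frac1{p-1}}\int_0^\alpha \underline F(s)^{-\frac1{p-1}}\,ds.
\end{equation}
The integrand is in $L^1(0,\infty)$ because of \eqref{near0} and $q>p-1$. Thus $R<\infty$. By Proposition \ref{sym}, \emph{the solutions to \eqref{P} correspond one-to-one to the roots $\alpha$ of $R(\alpha,\lambda)=1$.}

If $\hat r$ is defined by $u(\hat r)=\alpha/2$, then \eqref{ivp} also gives, with constants depending only on $N$ and $p$,
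\begin{equation}\label{half}
\frac{c\,\alpha^{p-1}}{\max_{[\alpha/2,\alpha]}F}\le \hat r^{\,p}\le \frac{C\,\alpha^{p-1}}{\min_{[\alpha/2,\alpha]}F}.
\end{equation}

We shall work with the functions
\[
w=\log u,\qquad y=-w',\qquad \xi=y^{p-1},\qquad X=ry,\qquad Z=X^{p-1}.
\]
In these variables the equation takes the equivalent forms
\begin{align}
(r^{N-1}\xi)'&=r^{N-1}\big((p-1)\xi^{p'}+b(w)\big),\label{eqxi}\\
y'&=G(r,w,y):=y^2-\frac{N-1}{(p-1)r}\,y+\frac{y^{2-p}b(w)}{p-1},\label{eqy}\\
rZ'&=(p-1)X^p-(N-p)Z+r^pb(w).\label{eqZ}
\end{align}
By \eqref{eqZ}, $rX'\ge X\big(X-\frac N{p-1}\big)$. If $X(r)\ge\frac{2N}{p-1}$, then $sX'(s)\ge X(s)^2/2$ on $(r,R)$. Since $X$ is finite there, we obtain
\begin{equation}\label{Xup}
X(r)\le\max\Big\{\frac{2N}{p-1},\frac2{\log(R/r)}\Big\},\qquad 0<r<R.
\end{equation}
Finally, \eqref{ivp} yields
\begin{equation}\label{two}
\begin{aligned}
\big((p-1)r^N|u'|^p\big)'&=r^{N-1}\big((p-N)|u'|^p+pXuF(u)\big),\\
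(mu)'&=r^{N-1}\big(uF(u)-|u'|^p\big).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{mu}
m(r)u(r)\le\int_0^rs^{N-1}uF(u)\,ds.
\end{equation}

\subsection{The linearized equation}
Define
\begin{gather*}
\rho=(p-1)r^{N-1}u^py^{p-2}=(p-1)\frac{mu}{y},\qquad g=\lambda r^{N-1}uh(u),\\
\kappa=u^pb'(w)=\sigma u^{q+1}-\lambda\delta(u)uh(u),\qquad L\eta=(\rho\eta')'+r^{N-1}\kappa\eta,
\end{gather*}
and let
\[
\omega=\partial_\alpha w,\qquad \psi=\partial_\alpha^2w,\qquad \chi=\partial_\lambda w.
\]
Then $\omega(0)=1/\alpha$, and $\rho\omega'$, $\rho\psi'$, $\rho\chi'$ are $O(r^N)$ at the origin. Differentiating \eqref{eqxi} with respect to the parameters and multiplying by $u^p$, we get
\begin{equation}\label{lin}
L\omega=0,\qquad L\chi=-g/\lambda.
\end{equation}
Moreover, by \eqref{eqZ},
\begin{equation}\label{rhoX}
\rho X'=r^{N-p}u^p\,rZ'=mu\,\frac{rZ'}Z=(p-1)r^N|u'|^p+r^NuF(u)-(N-p)mu.
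\end{equation}
We differentiate the last expression by means of \eqref{two}. Since $\kappa=u^2F'(u)-(p-1)uF(u)$, the result is
\begin{equation}\label{LX}
LX=p\,r^{N-1}uF(u).
\end{equation}

The next lemma, proved in Appendix \ref{appB}, relates $\omega$, $\psi$ and $\chi$ to the derivatives of $R$.

\begin{lemma}\label{end}
The function $R$ is of class $C^2$ in $(0,\infty)^2$. For fixed $(\alpha,\lambda)$, as $r\to R$,
\[
\omega=y\,R_\alpha+O(1),\qquad \chi=y\,R_\lambda+O(1).
\]
If $R_\alpha=0$, then also $\psi+\omega\omega'/y=y\,R_{\alpha\alpha}+O(1)$.
\end{lemma}

By \eqref{near0} we can fix $r_*\in(0,R)$ such that $\kappa\le-c\,uF(u)$ on $[r_*,R)$.

\begin{lemma}\label{grow}
Let $r_1\in[r_*,R)$ and let $L\eta=0$ on $[r_1,R)$, with $\eta(r_1)\ge0$ and $\eta'(r_1)>0$. Then $\eta\to+\infty$ as $r\to R$.
\end{lemma}

\begin{proof}
Since $\kappa<0$, both $\eta$ and $\rho\eta'$ are positive and increasing on $(r_1,R)$. Fix $r_2\in(r_1,R)$. For $r>r_2$, the equation and \eqref{mu} give
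\[
\rho\eta'\ge c+c\int_{r_2}^rs^{N-1}uF(u)\,ds\ge c\int_0^rs^{N-1}uF(u)\,ds\ge c\,mu .
\]
Hence $\eta'\ge cy=-c(\log u)'$, and $u(R^-)=0$.
\end{proof}

\section{The exact number of solutions}\label{exact}

We now require that $q$ be at most critical:
\begin{equation}\label{crit}
(N-p)(q+1)\le Np .
\end{equation}
This is no restriction if $p\ge N$, and it reads $q\le p^*-1$, with $p^*=Np/(N-p)$, if $p<N$.

\begin{theorem}\label{main}
Let $N\ge2$, $p>1$ and $q>p-1$, and assume \eqref{H} and \eqref{crit}. Then there is $\lambda^*\in(0,\infty)$ such that problem \eqref{P} has exactly two solutions if $0<\lambda<\lambda^*$, exactly one if $\lambda=\lambda^*$, and none if $\lambda>\lambda^*$.
\end{theorem}

\begin{remark}
The class \eqref{H} is closed under sums. It contains all powers $s^a$ with $a<p-1$, and also $e^{1/s}$. For $p=2$, $N\ge3$ and $h(s)=s^a$ with $0<a<1$, the statement is the theorem of \cite{Ta}.
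\end{remark}

\subsection{An oscillation bound}
The main step is the following. Its proof uses only the sign of $\delta$, and not its monotonicity.

\begin{proposition}\label{key}
Assume \eqref{crit}. Then, on $(0,R)$,
\begin{equation}\label{poho}
\rho X'\ge\int_0^r\big(p+\delta(u)X\big)g\,ds+\frac\sigma{q+1}\,r^Nu^{q+1}.
\end{equation}
In particular $X$ is increasing. Moreover, either $\omega>0$ on $[0,R)$, or $\omega$ has exactly one zero $r_1$ and $\omega'<0$ on $[r_1,R)$.
\end{proposition}

\begin{proof}
Equation \eqref{LX} can be written as
\[
(\rho X')'=\big(p+\delta(u)X\big)g+r^{N-1}u^{q+1}(p-\sigma X).
\]
Since $-Xu^{q+1}=r(u^{q+1})'/(q+1)$, an integration by parts gives
\[
\int_0^rs^{N-1}u^{q+1}(p-\sigma X)\,ds=\frac{\sigma\, r^Nu^{q+1}}{q+1}+\frac{Np-(N-p)(q+1)}{q+1}\int_0^rs^{N-1}u^{q+1}ds.
\]
By \eqref{crit}, this proves \eqref{poho}.

Now choose $\theta=p/\sigma$. With this choice the term $u^{q+1}$ cancels from $L(X-\theta)$:
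\[
L(X-\theta)=r^{N-1}\big(puF(u)-\theta\kappa\big)=\big(p+\delta(u)\theta\big)g.
\]
As $L\omega=0$, it follows that
\begin{equation}\label{wr}
\omega\,\rho X'-(X-\theta)\rho\omega'=\int_0^r\big(p+\delta(u)\theta\big)g\,\omega\,ds .
\end{equation}
Suppose that $\omega$ has a first zero $r_1$. Then $\omega'(r_1)<0$, and the right-hand side of \eqref{wr} is positive at $r_1$. Hence $X(r_1)>\theta$, and so $X>\theta$ on $[r_1,R)$.

Assume by contradiction that $\omega'$ has a first zero $r_2$ in $(r_1,R)$. Then $\omega(r_2)<0$, and the quotient $\omega/\omega(r_2)$ is negative on $[0,r_1)$ and at most $1$ on $[r_1,r_2]$. Evaluating \eqref{wr} at $r_2$ and dividing by $\omega(r_2)$, we find
\[
(\rho X')(r_2)<\int_{r_1}^{r_2}\big(p+\delta(u)\theta\big)g\,ds\le\int_0^{r_2}\big(p+\delta(u)X\big)g\,ds .
\]
This contradicts \eqref{poho}.
\end{proof}

\subsection{Turning points}

\begin{proposition}\label{fold}
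Assume \eqref{crit}. At every point where $R_\alpha=0$ one has $R_{\alpha\alpha}<0$ and $R_\lambda<0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} $\omega$ is bounded, positive and decreasing.

It is bounded by Lemma \ref{end}. If it had a zero, then $-\omega$ would be positive with positive derivative near $R$ by Proposition \ref{key}, and hence unbounded by Lemma \ref{grow}. So $\omega>0$.

Since $b''>0$, the function $b'(w(r))$, which has the sign of $\kappa$, is strictly decreasing in $r$. Suppose that $\omega'(r_1)\ge0$ for some $r_1>0$. From $\rho\omega'=-\int_0^rs^{N-1}\kappa\omega\,ds$ we get $\kappa<0$ on $[r_1,R)$, and then $\omega'>0$ on $(r_1,R)$. This again contradicts Lemma \ref{grow}. So $\omega'<0$ on $(0,R)$.

\smallskip
\textbf{Step 2.} A criterion for divergence.

For a function $\eta$ put $W[\eta]=\rho(\omega\eta'-\eta\omega')=\rho\omega^2(\eta/\omega)'$. We claim that
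\begin{equation}\label{div}
W[\eta]\le-c\ \text{ on }[r_*,R)\quad\Longrightarrow\quad\eta\to-\infty\ \text{ as }r\to R .
\end{equation}
Indeed, integration gives $\eta\le C\omega-c\,\tilde\omega$, where $\tilde\omega=\omega\int_{r_*}^r(\rho\omega^2)^{-1}ds$. We have $L\tilde\omega=0$, $\tilde\omega(r_*)=0$ and $\tilde\omega'(r_*)>0$. So $\tilde\omega\to\infty$ by Lemma \ref{grow}, while $\omega$ is bounded.

By \eqref{lin}, $W[\chi]=-\lambda^{-1}\int_0^rg\,\omega\,ds$. Thus $\chi\to-\infty$, and Lemma \ref{end} gives $R_\lambda<0$.

\smallskip
\textbf{Step 3.} $W[\psi]\le-c$ on $[r_*,R)$.

Dots will denote derivatives with respect to $\alpha$. Note that $\dot y=-\omega'>0$ and $\ddot y=-\psi'$.

Let first $p\ge2$. From \eqref{eqy} one checks that $\rho'=-\rho G_y$ and $\rho G_w=r^{N-1}\kappa$. Differentiating \eqref{eqy} twice and multiplying by $\rho$, we therefore obtain
\[
-L\psi=\rho\big(G_{ww}\omega^2+2G_{wy}\omega\dot y+G_{yy}\dot y^2\big).
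\]
The function $(w,y)\mapsto y^{2-p}b(w)$ is log-convex, hence convex. So the right-hand side is at least $2\rho\dot y^2>0$. Thus $W[\psi]$ vanishes at $0$ and $W[\psi]'=\omega L\psi<0$, which gives the claim.

Let now $1<p<2$, and put $k=r^{N-1}u^p$. Differentiating \eqref{eqxi} once and twice, we get
\[
(k\dot\xi)'=k\,b'(w)\omega,\qquad (k\ddot\xi)'=k\big(b'(w)\psi+b''(w)\omega^2+p\dot y\dot\xi\big),
\]
where $k\dot\xi=\rho\dot y$ and $k\ddot\xi=\rho\ddot y-(2-p)\rho\dot y^2/y$. The function $T=k(\omega\ddot\xi-\psi\dot\xi)$ vanishes at $0$ and satisfies
\[
T'=k\,b''(w)\omega^3+\rho\dot y^2\Big(p\omega+(2-p)\frac{\dot y}y\Big)>0 .
\]
Since $W[\psi]=-T-(2-p)\rho\omega\dot y^2/y\le-T$, the claim holds in this case as well.

\smallskip
\textbf{Step 4.} Conclusion.

By Step 3 and \eqref{div}, $\psi\to-\infty$. Since $\omega\omega'<0$, Lemma \ref{end} gives $yR_{\alpha\alpha}\le\psi+C$ near $R$. Hence $R_{\alpha\alpha}<0$.
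\end{proof}

\subsection{Proof of the theorem}
We need one more fact.

\begin{lemma}\label{infty}
Assume \eqref{crit}. For fixed $\lambda$, $R(\alpha,\lambda)\to0$ both as $\alpha\to0$ and as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
The first limit follows from \eqref{Rup}. Suppose that $R\ge2r_0>0$ along a sequence $\alpha\to\infty$. In what follows the constants do not depend on $\alpha$.

By \eqref{Xup}, $Z\le C$ on $[0,r_0]$. By \eqref{eqZ}, $r^{p-1}b(w)\le Z'+NZ/r$. Integrating over $[r_0/2,r_0]$, we find a point $r_1$ in this interval with $b(w(r_1))\le C$. Since $b(-\infty)=\infty$, we have $u(r_1)\ge c$.

Put $v=r^pu^\sigma$, so that $v(r_1)\ge c$. By \eqref{half}, $\hat r\to0$ and $v(\hat r)\ge c$. The derivative of $\log v$ with respect to $\log r$ is $p-\sigma X$, which is decreasing. Hence $v\ge c$ on the whole of $[\hat r,r_1]$. Now \eqref{rhoX} and \eqref{poho} give $rZ'\ge\sigma v/(q+1)$, and so
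\[
Z(r_1)\ge c\log(r_1/\hat r)\to\infty.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda$. By Lemma \ref{infty}, $R(\cdot,\lambda)$ attains its maximum $R^*(\lambda)$. By Proposition \ref{fold}, each of its critical points is a strict local maximum, so there is only one, say $\alpha^*(\lambda)$. Hence $R(\cdot,\lambda)$ increases strictly from $0$ to $R^*(\lambda)$ and then decreases strictly to $0$. The equation $R(\alpha,\lambda)=1$ thus has two, one or no roots according as $R^*(\lambda)$ is larger than, equal to or smaller than $1$.

Since $R_{\alpha\alpha}<0$ at $\alpha^*$, the function $\alpha^*$ is $C^1$, and $(R^*)'=R_\lambda(\alpha^*,\lambda)<0$. By \eqref{Rup} and dominated convergence, $R^*\to0$ as $\lambda\to\infty$. By \eqref{half}, $\liminf_{\lambda\to0}R^*(\lambda)^p\ge c\,\alpha^{-\sigma}$ for every $\alpha>0$, so $R^*\to\infty$ as $\lambda\to0$. We take as $\lambda^*$ the unique root of $R^*(\lambda)=1$.
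\end{proof}

\subsection{Supercritical exponents}
Assumption \eqref{crit} cannot be weakened.

\begin{proposition}\label{super}
Let $h(s)=s^a$ with $a<p-1$, and suppose that \eqref{crit} fails. Then problem \eqref{P} has exactly one solution for all small $\lambda>0$.
\end{proposition}

\begin{proof}
Write $u(x)=\lambda^{1/(q-a)}U(\ell x)$ with $\ell^p=\lambda^{\sigma/(q-a)}$. This reduces the claim to showing that $R(\alpha,1)=\ell$ has exactly one root for small $\ell$. So let $\lambda=1$.

For small $\alpha$ we have $\kappa<0$ on $[0,R)$, so $\omega$ and $\omega'$ are positive on $(0,R)$. Lemmas \ref{grow} and \ref{end} give $R_\alpha>0$. Also $R\to0$ as $\alpha\to0$, by \eqref{Rup}. Since $R$ is continuous and positive, it remains to bound it from below for large $\alpha$.

As \eqref{crit} fails, there are $M,\varepsilon>0$ such that $\mathcal F(s)=\int_M^sF$ satisfies
\[
Np\,\mathcal F(s)\le(N-p-\varepsilon)\,sF(s)\qquad\text{for }s\ge M.
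\]
Let $\alpha>2M$. By \eqref{two},
\[
\big((p-1)r^N|u'|^p+pr^N\mathcal F(u)-(N-p)mu\big)'=r^{N-1}\big(Np\,\mathcal F(u)-(N-p)uF(u)\big).
\]
Hence $\int_0^ru\,dm\le K\,m(r)u(r)$ as long as $u(r)\ge M$, where $K=(N-p)/\varepsilon$. If $M\le u(r)\le2M$, Chebyshev's inequality shows that at least half of the mass $m(r)$ is carried by the set where $u\le4KM$. So $m(r)\le Cr^N$, that is, $|u'(r)|\le Cr^{1/(p-1)}$, with $C$ independent of $\alpha$. Integrating over the interval where $M\le u\le 2M$, we get $M\le CR^{p'}$.
\end{proof}

\section{An application to the $1$-Laplacian}\label{one}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and let $\gamma,q>0$. We consider
\begin{equation}\label{P1}
\begin{cases}
-\Delta_1u=F(u)=\lambda u^{-\gamma}+u^q&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
We use the notion of solution of \cite{MOP}, where the pairing $(z,Du)$, the normal trace $[z,\nu]$ and the Green formula are recalled.

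\begin{defin}
A non-negative $u\in BV(\Omega)\cap L^\infty(\Omega)$ is a solution to \eqref{P1} if $F(u)\in L^1(\Omega)$ and there is $z\in L^\infty(\Omega)^N$ with $|z|\le1$ such that $-\dv z=F(u)$ in $\mathcal D'(\Omega)$ and
\begin{equation}\label{cal}
(z,Du)=|Du|\ \text{ in }\Omega,\qquad u\,(1+[z,\nu])=0\quad\mathcal H^{N-1}\text{-a.e. on }\partial\Omega .
\end{equation}
\end{defin}

Let $P(E)$ be the perimeter of $E$ in $\R^N$, and let $h_1(\Omega)=\inf_{E\subset\Omega}P(E)/|E|$ be the Cheeger constant. For a ball of radius $r$ it equals $N/r$. The minimum of $F$ increases with $\lambda$, and it equals $h_1(\Omega)$ when $\lambda$ takes the value
\[
\Lambda(\Omega)=\frac q\gamma\Big(\frac{\gamma\,h_1(\Omega)}{q+\gamma}\Big)^{\frac{q+\gamma}q}.
\]

\begin{theorem}\label{thr}
Problem \eqref{P1} with $\lambda>0$ has a solution if and only if $\lambda\le\Lambda(\Omega)$. If $\lambda<\Lambda(\Omega)$, every sufficiently small ball $D\subset\subset\Omega$ is the set where some solution attains its maximum. In particular, there are uncountably many solutions.
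\end{theorem}

\begin{theorem}\label{limit}
Let $q\le\frac1{N-1}$. For $1<p<q+1$, let $\lambda_p^*$ be the threshold of Theorem \ref{main} with $h(s)=s^{-\gamma}$. Then $\lambda_p^*\to\Lambda(B)$ as $p\to1$. If $\lambda<\Lambda(B)$, the two solutions to \eqref{P} converge, locally uniformly in $B$, to the two constants $s_-<s_+$ which solve $F(s)=N$.
\end{theorem}

\begin{remark}
The constants $s_\pm$ solve \eqref{P1} in $B$ with $z=-x$. By Theorem \ref{main}, no other solution to \eqref{P1} is a limit of solutions to \eqref{P} with the same $\lambda$.
\end{remark}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{thr}]
Put $\mu=\min F$. Let $F_-^{-1}$ and $F_+^{-1}$, defined on $[\mu,\infty)$, be the inverses of the decreasing and of the increasing branch of $F$.

\smallskip
\textbf{Step 1.} Level sets and non-existence.

Let $|z|\le1$ and $H=-\dv z\in L^1(\Omega)$. By the Green and coarea formulas, every non-negative $u\in BV(\Omega)\cap L^\infty(\Omega)$ satisfies
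\[
\int_\Omega Hu\le\int_\Omega|Du|+\int_{\partial\Omega}u\,d\mathcal H^{N-1}=\int_0^\infty P(\{u>t\})\,dt,
\]
with equality if and only if \eqref{cal} holds. In particular $\int_EH\le P(E)$ for all $E\subset\Omega$. So $\mu\le h_1(\Omega)$ whenever \eqref{P1} has a solution.

Call $E$ \emph{tight} if $\int_EH=P(E)$. By lower semicontinuity, $L^1$ limits of tight sets are tight. If $v>0$ satisfies \eqref{cal}, then almost all sets $\{v>t\}$ are tight. Hence so are all the sets $\{v>t\}$ and $\{v\ge t\}$. It follows that, for every bounded non-decreasing $\Phi\ge0$, the function $\Phi(v)$ belongs to $BV(\Omega)$ and satisfies \eqref{cal} with the same $z$.

\smallskip
\textbf{Step 2.} Existence for $\mu\le h_1(\Omega)$.

We use the following known result (\cite{DGOP}; see also \cite[Theorem 4.3]{MOP}). For every positive $f\in L^\infty(\Omega)$ there are $v\in BV(\Omega)\cap L^\infty(\Omega)$, positive a.e., and $z$ with $|z|\le1$, which satisfy \eqref{cal} and $-\dv z=H:=f/v\in L^1(\Omega)$.

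Take $f=1$. The set $E=\{v>t\}$ is tight, so $h_1(\Omega)|E|\le P(E)\le|E|/t$. Hence $1/v\ge h_1(\Omega)\ge\mu$. By Step 1, $u=F_-^{-1}(1/v)$ solves \eqref{P1}.

\smallskip
\textbf{Step 3.} Multiplicity for $\mu<h_1(\Omega)$.

If $D\subset\subset\Omega$ is a ball of small radius $r$, then
\begin{equation}\label{gap}
P(E)-P(D)\ge\mu|E\setminus D|\qquad\text{whenever }D\subset E\subset\Omega .
\end{equation}
Indeed, the isoperimetric inequality gives $P(E)-P(D)\ge c_N|E|^{-1/N}|E\setminus D|$. This settles the case $|E|\le(c_N/\mu)^N$. For larger $E$ we use $P(E)\ge h_1(\Omega)|E|$, and it suffices that $P(D)\le(h_1(\Omega)-\mu)(c_N/\mu)^N$.

Fix $M>N/(\mu r)$, and let $v$, $z$, $H$ correspond to $f=M$ in $D$ and $f=1$ elsewhere. Let $1/\mu<t<Mr/N$ and $E=\{v>t\}$. Using that $E$ is tight, that the perimeter is submodular and that $h_1(D)=N/r$, we find
\[
\frac Mt|D\setminus E|\le\int_{D\setminus E}H\le P(E\cup D)-P(E)\le P(D)-P(E\cap D)\le\frac Nr|D\setminus E| .
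\]
So $D\subset E$ up to a null set. Then $P(E)-P(D)\le\int_{E\setminus D}H\le|E\setminus D|/t$, and \eqref{gap} forces $E=D$.

Letting $t$ vary, we get $v\le1/\mu$ outside $D$ and $v\ge Mr/N$ in $D$. Thus $H\le N/r$ in $D$, and equality holds because $D$ is tight. The function
\[
u=F_+^{-1}(N/r)\ \text{ in }D,\qquad u=F_-^{-1}(1/v)\ \text{ in }\Omega\setminus D
\]
is a bounded non-decreasing function of $v$, and $F(u)=H$. By Step 1 it solves \eqref{P1}. It attains its maximum exactly on $D$.
\end{proof}

\subsection{The limit as $p\to1$}

\begin{proof}[Proof of Theorem \ref{limit}]
Condition \eqref{crit} holds for all $p>1$. Fix $\lambda>0$ and write $R_p(\alpha)$ for $R(\alpha,\lambda)$. Let $p\to1$ and $\alpha_p\to\alpha>0$, let $u_p$ solve \eqref{ivp} with $u_p(0)=\alpha_p$, and put $r_0=N/F(\alpha)$. We claim that
\begin{equation}\label{claim}
R_p(\alpha_p)\to r_0,\qquad u_p\to\alpha\ \text{ locally uniformly in }[0,r_0).
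\end{equation}

Let $0<r_1<r_0$. There is $\vartheta<1$ such that $r_1F/N\le\vartheta$ in a neighbourhood of $\alpha$. As long as $r\le r_1$ and $u_p$ stays in this neighbourhood, \eqref{ivp} gives $|u_p'|\le\vartheta^{1/(p-1)}\to0$. So $R_p(\alpha_p)>r_1$ for $p$ near $1$, and $u_p\to\alpha$ uniformly on $[0,r_1]$. Using \eqref{ivp} again, we get $Z(r_1)\to r_1/r_0$.

Suppose that $R_p(\alpha_p)\ge r_3>r_0$ along a subsequence, and fix $r_2\in(r_0,r_3)$. By \eqref{Xup}, $\limsup Z(r_2)\le1$. On the other hand $\lambda h/F$ is decreasing, so \eqref{rhoX}, \eqref{poho} and \eqref{mu} give
\[
\frac{rZ'}Z=\frac{\rho X'}{mu}\ge\frac{\lambda h(\alpha_p)}{F(\alpha_p)}\ge c,
\]
with $c$ independent of $p$ and $r_1$. Thus $\liminf Z(r_2)\ge(r_1/r_0)(r_2/r_1)^c$, which exceeds $1$ if $r_1$ is close to $r_0$. This contradiction proves \eqref{claim}.

Therefore $R_p\to N/F$ locally uniformly in $(0,\infty)$. By the proof of Theorem \ref{main}, each $R_p$ first increases and then decreases. The limit has a unique maximum point, so $\max R_p\to N/\min F$. This gives $\lambda_p^*\to\Lambda(B)$. If $\lambda<\Lambda(B)$, the function $N/F-1$ changes sign at $s_-$ and at $s_+$. Hence the two roots of $R_p=1$ converge to $s_-$ and $s_+$, and \eqref{claim} concludes the proof.
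\end{proof}

\appendix

\section{Radial symmetry}\label{appA}

Proposition \ref{sym} is known for nonlinearities which are continuous at $0$ \cite{DS} and for certain singular ones \cite{ES}. We adapt their moving plane argument so as to cover the whole class \eqref{H}.

\begin{proof}[Proof of Proposition \ref{sym}]
For a unit vector $e$ and $t\in(0,1)$ let
\[
\Sigma_{e,t}=\{x\in B:x\cdot e>t\},\qquad \bar x=x-2(x\cdot e-t)e,\qquad \bar u(x)=u(\bar x).
\]
Let $\varphi=\varphi_{e,t}$ be equal to $(u-\bar u)^+$ in $\Sigma_{e,t}$ and to $0$ in the rest of $B$. Note that $|\bar x|^2=|x|^2-4t(x\cdot e-t)$.

\smallskip
\textbf{Step 1.} For each $\tau>0$ there is $\varepsilon_0>0$ such that $\varphi=0$ whenever $t\ge\tau$ and $|\{\varphi>0\}|<\varepsilon_0$.

We first find a closed ball $K\subset B$ centred at $0$ and a constant $C$, independent of $e$ and of $t\ge\tau$, such that
\begin{equation}\label{onesided}
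F(u)-F(\bar u)\le C\varphi\,\mathbf 1_K\qquad\text{on }\{\varphi>0\}.
\end{equation}
If $h'<0$ somewhere, then $F$ is decreasing near $0$ by \eqref{H}, and \eqref{onesided} is clear. Otherwise $F(u)$ is bounded, so $u\in W_0^{1,p}(B)\cap C^1(\overline B)$ and $\partial_\nu u<0$ on $\partial B$ \cite{Li,Va}. In this case it is enough to show that $\varphi=0$ outside some $K$. If not, there are $e_n\to e$, $t_n\to t\ge\tau$ and $x_n\to x\in\partial B$ with $x_n\in\Sigma_{e_n,t_n}$ and $u(\bar x_n)<u(x_n)\to0$. Then $|\bar x|=1$, so $x\cdot e=t>0$. The mean value theorem gives $\partial_eu(x)\ge0$, a contradiction.

We test the equations of $u$ and $\bar u$ with $(\varphi-\varepsilon)^+$, which has compact support in $\Sigma_{e,t}$, and let $\varepsilon\to0$. By \eqref{onesided},
\begin{equation}\label{energy}
\int_{\{\nabla\varphi\ne0\}}(|\nabla u|+|\nabla\bar u|)^{p-2}|\nabla\varphi|^2\le C\int_K\varphi^2 .
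\end{equation}
Suppose that the claim fails. Then there are non-zero functions $\varphi_n$ of this kind with $|\{\varphi_n>0\}|\to0$. By \eqref{energy} they do not vanish identically on $K$, and we set $\phi_n=\varphi_n/\|\varphi_n\|_{L^2(K)}$. If $p\le2$, then $\phi_n$ is bounded in $W^{1,2}$ on $K$. By Rellich's theorem it tends to $0$ in $L^2(K)$, which is absurd.

If $p>2$, then $\int_B|\nabla u|^{p-2}|\nabla\phi_n|^2\le C$. We test the equation of $u$ with $e^{-u}((\phi_n-\varepsilon)^+)^2$, use Young's inequality and let $\varepsilon\to0$. This gives
\[
\int_BF(u)e^{-u}\phi_n^2\le\int_Be^{-u}|\nabla u|^{p-2}|\nabla\phi_n|^2\le C.
\]
So $\phi_n$ is bounded in $L^2_{\rm loc}(B)$. By Rellich's theorem it tends to $0$ in $L^2_{\rm loc}(\{\nabla u\ne0\})$. Hence $|\nabla u|\phi_n^2\to0$ in $L^1_{\rm loc}(B)$. Finally we test with $\zeta\phi_n^2$, where $0\le\zeta\in C_c^1(B)$ equals $1$ on $K$, and obtain
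\[
\min_KF(u)\le C\int_{\operatorname{supp}\zeta}|\nabla u|^{p-1}\big(\phi_n|\nabla\phi_n|+\phi_n^2\big).
\]
The right-hand side tends to $0$ by the Cauchy--Schwarz inequality. This is again absurd.

\smallskip
Let $t_0$ be the infimum of those $\tau>0$ for which $\varphi_{e,t}=0$ for all $e$ and all $t\ge\tau$. By Step 1, $t_0<1$.

\smallskip
\textbf{Step 2.} $\nabla u\ne0$ in $\{t_0<|x|<1\}$.

We have $\partial_eu(x)\le0$ whenever $x\cdot e>t_0$. Fix $x_0$ in the annulus and let $e=x_0/|x_0|$. In a small ball $U$ around $x_0$ this inequality holds for all directions near $e$. Hence $v:=-\partial_eu\ge c|\nabla u|$ in $U$.

Since $F(u)\in L^2_{\rm loc}(B)$, the field $V=|\nabla u|^{p-2}\nabla u$ belongs to $W^{1,2}_{\rm loc}(B)$ \cite{CM}. The functions $v^{p-1}$ and $vV$ are Lipschitz functions of $V$ in $U$, so they belong to $W^{1,2}(U)$. For $k>0$ put
\[
Y=(e^{ku}v)^{p-1},\qquad J=e^{-ku}\big(-\partial_eV+k(p-1)vV\big).
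\]
Where $\nabla u\ne0$ the function $u$ is $C^2$, and $J=A\nabla Y$ with
\[
A=\frac{e^{-kpu}}{p-1}\Big(\frac{|\nabla u|}v\Big)^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big).
\]
On $\{\nabla u=0\}$ both $J$ and $\nabla Y$ vanish a.e., and we set $A=I$ there. The matrix $A$ is bounded and uniformly elliptic in $U$.

We have $\dv\partial_eV=F'(u)v$ in $\mathcal D'(U)$, and $-\nabla u\cdot\partial_eV=(p-1)V\cdot\nabla v$ where $\nabla u\ne0$. Therefore, for large $k$,
\[
\dv(A\nabla Y)=-e^{-ku}v\,\big(F'(u)+k(p-1)F(u)+k^2(p-1)|\nabla u|^p\big)\le0\quad\text{in }\mathcal D'(U).
\]
By the strong maximum principle \cite[Theorem 8.19]{GT}, either $Y>0$ or $Y\equiv0$ in $U$. In the second case $u$ would be constant in $U$, which is impossible because $F>0$.

\smallskip
\textbf{Step 3.} $t_0=0$.

Suppose that $t_0>0$ and fix $e$. In $\Sigma_{e,t_0}$ we have $u\le\bar u$. At a contact point the two gradients are equal, and they are non-zero by Step 2. By the classical strong comparison principle the contact set is open, and it is also relatively closed. It is not the whole cap, since $u=0<\bar u$ on the curved part of the boundary. So $u<\bar u$ in $\Sigma_{e,t_0}$, for every $e$. By dominated convergence and compactness of the sphere, $|\{\varphi_{e,t}>0\}|\to0$ as $t\uparrow t_0$, uniformly in $e$. Step 1 now contradicts the definition of $t_0$.

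Thus $u$ is symmetric with respect to every hyperplane through the origin.
\end{proof}

\section{Regularity of the first zero}\label{appB}

\begin{proof}[Proof of Lemma \ref{end}]
We work near a given pair $(\alpha,\lambda)$ and fix $t_0\in(0,\alpha)$. For $t\in(0,t_0]$ let $\varrho(t)$ be the radius at which $u=t$. The values $\varrho_0=\varrho(t_0)$ and $m_0=m(\varrho_0)$ are $C^2$ functions of $(\alpha,\lambda)$. Since $(m^{p'})'=p'r^{(N-1)p'}F(u)|u'|$, we have
\begin{equation}\label{volt}
\varrho(t)=\varrho_0+\int_t^{t_0}H(s)^{-1/p}\,\Gamma(s)\,ds,
\end{equation}
where $H(s)=1+\int_s^{t_0}h$ and
\[
\Gamma(s)=\varrho(s)^{\frac{N-1}{p-1}}\bigg(\frac1{H(s)}\Big(m_0^{p'}+p'\int_s^{t_0}\varrho(\tau)^{(N-1)p'}F(\tau)\,d\tau\Big)\bigg)^{-1/p}.
\]

Let $\mathcal X$ be the space of bounded continuous functions on $(0,t_0]$, and let $\mathcal X_+$ be the open subset of those with positive infimum. The linear map $\eta\mapsto H^{-1}\int_\cdot^{t_0}\eta F$ is bounded on $\mathcal X$ and affine in $\lambda$. So $(\varrho,\alpha,\lambda)\mapsto\Gamma$ is a $C^2$ map with values in $\mathcal X_+$, defined for $\varrho\in\mathcal X_+$.

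The derivative $S$ of the right-hand side of \eqref{volt} with respect to $\varrho$ satisfies
\[
|S\eta(t)|\le C\int_t^{t_0}\sup_{[s,t_0]}|\eta|\,ds .
\]
Thus $\|S^n\|\le(Ct_0)^n/n!$, and $I-S$ is invertible. By the implicit function theorem and uniqueness for the Cauchy problem, $\varrho$ and $\Gamma$ are $C^2$ functions of $(\alpha,\lambda)$ with values in $\mathcal X_+$. Hence $R=\varrho_0+\int_0^{t_0}H^{-1/p}\Gamma$ is of class $C^2$.

Put $\bar y(t)=y(\varrho(t))=H(t)^{1/p}/(t\,\Gamma(t))$, so that $|\partial_\alpha\bar y|\le C\bar y$. Let $\partial$ be any derivative of order one or two in the parameters. Since $H^{-1/p}$ is increasing,
\begin{equation}\label{last}
|\partial\varrho(t)-\partial R|=\Big|\int_0^tH^{-1/p}\,\partial\Gamma\,ds\Big|\le Ct\,H(t)^{-1/p}\le\frac C{\bar y(t)} .
\end{equation}
Differentiating $w(\varrho(t))=\log t$, we get $\omega=\bar y\,\varrho_\alpha$ and $\chi=\bar y\,\varrho_\lambda$ at $r=\varrho(t)$. Together with \eqref{last}, this gives the first two formulas. A further differentiation gives
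\[
\psi+\frac{\omega\omega'}y=\bar y\,\varrho_{\alpha\alpha}+\frac{\partial_\alpha\bar y}{\bar y}\,\omega .
\]
If $R_\alpha=0$, the last term is bounded, and \eqref{last} gives the third formula.
\end{proof}

\end{document}
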